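\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hm}{{\dot H^{-N/2}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title{The best constant in the Korn--Sobolev inequality\\
for incompressible planar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the best constant in Strauss's inequality
$\|u\|_2\le C\|Eu\|_1$ for divergence-free vector fields in the plane is
$1/(2\sqrt\pi)$, and that the only optimizers are rigidly rotating discs.
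The proof rests on a representation of $\|u\|_2^2$ by means of the
reflection $|x|^2\nabla^2\log|x|$. It also gives the best constants and
all the optimizers in two families of $L^1$ inequalities in arbitrary
dimension.
\end{abstract}

\section{Introduction}

By a theorem of Strauss~\cite{st}, the Gagliardo--Nirenberg inequality for
vector fields remains true when the gradient is replaced by its symmetric
part. In the plane it reads
\begin{equation}\label{eq:strauss}
 \|u\|_2\le C\int_{\R^2}|Eu|\,dx,\qquad \forall u\in C_c^\infty(\R^2;\R^2),
\end{equation}
where
\[
 (Eu)_{ij}=\tfrac12(\partial_iu_j+\partial_ju_i),\qquad
 |Eu|^2=\sum_{i,j}(Eu)_{ij}^2 .
\]
When $\Div u=0$, the integral in \eqref{eq:strauss} is proportional to the
plastic dissipation in a rigid-plastic body or a Bingham fluid, and $C$
controls the time in which a flow comes to rest. We write $K$ for the
smallest constant in \eqref{eq:strauss} among divergence-free fields.

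Several proofs of \eqref{eq:strauss} are available \cite{st,ts,bb,vs}, and
constants of this kind were studied numerically by Caboussat and
Glowinski~\cite{cg}. To our knowledge the value of $K$ has remained
unknown. The corresponding scalar problem reduces to the isoperimetric
inequality through the coarea formula. That route is closed here:
truncation and rearrangement are compatible neither with $Eu$ nor with the
constraint, and $\int|Eu|$ does not control $\int|\nabla u|$
(Ornstein~\cite{or}).

Let $\|\mu\|_1$ denote the total variation of a measure $\mu$, and let
$x^\perp=(-x_2,x_1)$. We prove:

\begin{theorem}\label{th:main}
(i) We have $K=1/(2\sqrt\pi)$. More precisely, if $u\in L^2(\R^2;\R^2)$,
$\Div u=0$ and $Eu$ is a finite measure, then
\begin{equation}\label{eq:main}
 \|u\|_2\le\frac1{2\sqrt\pi}\,\|Eu\|_1,
\end{equation}
and the constant is optimal already for smooth fields with compact
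support.\\
(ii) Equality holds in \eqref{eq:main} if and only if
$u(x)=\lambda\,(x-a)^\perp\,\one_{B_r(a)}(x)$ for some $\lambda\in\R$,
$a\in\R^2$ and $r>0$.
\end{theorem}

\begin{remark}
By scaling, the same constant is optimal for divergence-free fields
supported in any given nonempty open set. Suppose that an incompressible
flow with no-slip boundary conditions satisfies the energy inequality
$\frac12\frac{d}{dt}\|u\|_2^2+g\|Eu\|_1\le\int f\cdot u$, with
$\|f(t)\|_2\le F<2\sqrt\pi\,g$. Then \eqref{eq:main} shows that it is at
rest for $t\ge\|u(0)\|_2/(2\sqrt\pi\,g-F)$.
\end{remark}

The proof applies to two further families of inequalities, in every
dimension $N\ge2$. Let $\omega_m$ be the area of $\Sph^m$, and put
\[
 \hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx,\qquad
 \|f\|_{\dot H^s}^2=\int|\xi|^{2s}|\hat f|^2\frac{d\xi}{(2\pi)^N},\qquad
 \kappa_N=\frac{\omega_{N-1}}{2(2\pi)^N}.
\]
Tensors of order $k$ carry the Euclidean norm of $\R^{N^k}$. We denote by
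$\Pi$ the orthogonal projection onto the symmetric trace-free tensors, and
set $\nabla_0^k=\Pi\nabla^k$.

\begin{theorem}\label{th:higher}
Let $k\ge1$, and let $\psi\in L^1(\R^N)$ be a real function such that
$\nabla_0^k\psi$ is a finite measure. Then
\begin{gather*}
 \|\psi\|_{\dot H^{k-N/2}}\le K_{N,k}\|\nabla_0^k\psi\|_1,\\
 K_{N,k}^2=\kappa_N\,\frac{(N-2)!\,(k-1)!}{(N+k-2)!}
 \prod_{j=1}^{k-1}\frac{N-2+2j}{N-2+j}.
\end{gather*}
Equality holds if and only if
$\psi=\lambda\,(r^2-|x-a|^2)^{k-1}\one_{B_r(a)}$ for some $\lambda,a,r$.
\end{theorem}

For $N=2k$ this is a Sobolev inequality with target $L^2$. For example,
$\|\psi\|_2\le\frac1{12\pi}\|\nabla_0^2\psi\|_1$ on $\R^4$.

\begin{theorem}\label{th:cycles}
Let $1\le m\le N-1$. Let $\mu$ be a finite measure with values in the
Euclidean space $\Lambda^m\R^N$ which, as an $m$-current, has no boundary.
Then
\[
 \|\mu\|_\Hm\le\sqrt{\kappa_N/m}\;\|\mu\|_1 .
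\]
Equality holds if and only if $\mu$ is a multiple of the current of
integration over a round $m$-sphere.
\end{theorem}

Theorem~\ref{th:cycles} is the Hilbert space form of the estimates of
Bourgain and Brezis~\cite{bb}. Its two extreme cases are essentially known.
For $m=N-1$, which is also the case $k=1$ of Theorem~\ref{th:higher}, it
follows from the isoperimetric and Riesz rearrangement inequalities. For
$m=1$ the inequality follows from an estimate of Maz'ya~\cite{ma}, and for
smooth closed curves it is a reformulation of the theorem of Banchoff and
Pohl~\cite{bp}. Brezis and Van Schaftingen~\cite{bvs} raised the problem of
best constants for closed curves tested against $\dot W^{1,N}$ rather than
$\dot H^{N/2}$. We do not solve that problem.

Our method comes from Shafrir's computation of the norm of the embedding
$W^{N,1}(\R^N)\subset L^\infty(\R^N)$ \cite{sh}; see also \cite{ss}. He
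pairs $\nabla^Nu$ with $|x|^N\nabla^N\log|x|$, a tensor of constant length.
Invariance and homogeneity force the result to be a multiple of $u(0)$, and
the multiple is read off from test functions. We use his tensor of order
two,
\begin{equation}\label{eq:R}
 R(x)=|x|^2\nabla^2\log|x|=I-2\,\frac{x\otimes x}{|x|^2},
\end{equation}
as an isometry that carries the strain at one point to another point. The
same reasoning then gives, for $\Div u=0$,
\begin{equation}\label{eq:key}
 4\pi\|u\|_2^2=-\iint\big(R(x-y)\,Eu(x)\,R(x-y)\big)\cdot Eu(y)\,dx\,dy
\end{equation}
(see Proposition~\ref{prop:id}). For the gradient of a scalar function in
the plane, the analogous formula is H\'elein's calibration proof of the
isoperimetric inequality~\cite{he}. Bounded homogeneous kernels were also
used to estimate quadratic forms by $L^1$ norms in \cite{ma,ms}.

\section{Preliminaries}

The matrix $R(x)$ is the reflection in the hyperplane orthogonal to $x$.
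Thus $R(tx)=R(x)$ for $t\ne0$, and $R(Ax)=AR(x)A^{-1}$ for $A\in O(N)$. We
need two more classical properties. Write $x^*=x/|x|^2$.

\begin{lemma}\label{lem:R}
Let $x,y\in\R^N\setminus\{0\}$ be distinct.\\
(i) If $|x|=|y|$, then $R(x-y)x=y$.\\
(ii) $R(y)R(x-y)R(x)=R(x^*-y^*)$.
\end{lemma}

\begin{proof}
If $|x|=|y|$, then $2x\cdot(x-y)=|x-y|^2$, which gives (i). Both sides of
(ii) fix the orthogonal complement of a two-dimensional subspace containing
$x$ and $y$. Identify this subspace with $\mathbb C$, so that
$R(z)w=-(z/\bar z)\bar w$. With $\zeta=x-y$ we have
$x^*-y^*=-\bar\zeta/(\bar x\bar y)$. Hence both sides send $w$ to
$-xy\bar\zeta\,\bar w/(\bar x\bar y\zeta)$.
\end{proof}

The three theorems will be proved together. To each of them we attach a
Euclidean space $V$ of tensors, subspaces $V_\xi\subset V$ for $\xi\ne0$,
integers $m$ and $k$, a sign $\eps$, and a field $\tau$ of unit vectors of
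$V$ on the sphere $\Sph^m\subset\R^{m+1}\times\{0\}\subset\R^N$. Below,
$a\odot b=\frac12(a\otimes b+b\otimes a)$, $\iota_x$ is contraction with
$x$, and $p_{N,k}=|\Pi(e_1^{\otimes k})|^2$.
\begin{itemize}
\item[(A)] (Theorem~\ref{th:main}.) Here $N=k=2$, $m=1$, $\eps=-1$, $V$
 consists of the symmetric trace-free matrices, and
 \[
 V_\xi=\R\,(\xi\odot\xi^\perp),\qquad \tau(x)=\sqrt2\,x\odot x^\perp .
 \]
\item[(B)] (Theorem~\ref{th:higher}.) Here $m=N-1$, $\eps=1$, $V$ consists
 of the symmetric trace-free $k$-tensors, and
 \[
 V_\xi=\R\,\Pi(\xi^{\otimes k}),\qquad
 \tau(x)=p_{N,k}^{-1/2}\,\Pi(x^{\otimes k}).
 \]
\item[(C)] (Theorem~\ref{th:cycles}.) Here $k=1$, $\eps=-1$,
 $V=\Lambda^m\R^N$, and
 \[
 V_\xi=\ker\iota_\xi=\Lambda^m\big(\{\xi\}^\perp\big),\qquad
 \tau(x)=\iota_x(e_1\wedge\dots\wedge e_{m+1}).
 \]
\end{itemize}
The group $O(N)$ acts isometrically on $V$. We write this action as
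$T\mapsto A[T]$; in case (A), $A[T]=ATA^{-1}$. The following properties
hold in all three cases.
\begin{itemize}
\item[(P1)] $A[V_\xi]=V_{A\xi}$ for $A\in O(N)$, and $V_{t\xi}=V_\xi$ for
 $t\neq0$.
\item[(P2)] A quadratic form on $V_\xi$ that is invariant under the
 stabilizer of $\xi$ in $O(N)$ is a multiple of $|T|^2$.
\item[(P3)] $\bigcap_{\xi\ne0}V_\xi=\{0\}$.
\item[(P4)] If $Z\subset\R^N$ is a subspace of dimension $N-m$, then
 $\bigcap_{\xi\in Z\setminus\{0\}}V_\xi$ is a line. When $Z$ is the normal
 space of $\Sph^m$ at $x$, this line is $\R\tau(x)$.
\item[(P5)] $V_\xi=\ker L(\xi)$, where $L$ is a matrix-valued homogeneous
 polynomial of some degree $d$.
\end{itemize}
Indeed, (P1) and (P4) are immediate. Property (P2) is trivial when
$\dim V_\xi=1$. In case (C) take $\xi=e_N$. Sign changes of the coordinates
show that the form is diagonal in the basis
$e_{i_1}\wedge\dots\wedge e_{i_m}$, and permutations show that its diagonal
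entries agree.

Property (P3) is clear in cases (A) and (C). If it failed in case (B), then
$\Pi(\xi^{\otimes k})$ would be constant on $\Sph^{N-1}$, being continuous
and of constant length. Every homogeneous harmonic polynomial of degree $k$
has the form $T\cdot\Pi(\xi^{\otimes k})$ with $T\in V$, so it would be
constant on the sphere too. This is absurd.

For (P5), take $L(\xi)=|\xi|^d(I-P_\xi)$, where $P_\xi$ is the orthogonal
projection onto $V_\xi$ and $d=2k$.

If $x,y\in\Sph^m$ are distinct, then $R(x-y)$ maps $x$ to $y$ and reverses
the orientation of $\R^{m+1}$. Therefore, in each of the three cases,
\begin{equation}\label{eq:tau}
 R(x-y)[\tau(x)]=\eps\,\tau(y).
\end{equation}

We call a finite $V$-valued measure $\mu$ on $\R^N$ \emph{admissible} if
$\hat\mu(\xi)\in V_\xi+iV_\xi$ for all $\xi\ne0$. Equivalently,
$L(\partial)\mu=0$ in the sense of distributions. We write $\mu=T|\mu|$
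with $|T|=1$. The next lemma is standard for measures under a differential
constraint.

\begin{lemma}\label{lem:adm}
Let $\mu$ be admissible.\\
(i) $\mu(\R^N)=0$, and $\mu$ has no atoms.\\
(ii) Suppose that $\supp\mu\subset M$, where $M$ is a round sphere or an
affine subspace of dimension $m$. Then, for $|\mu|$-a.e.\ $x$, we have
$T(x)\in V_\nu$ for every $\nu\ne0$ normal to $M$ at $x$.
\end{lemma}

\begin{proof}
For every scalar $\phi\in C_c^\infty(\R^N)$ we have
$\int(L(\partial)\phi)\,d\mu=0$.

(i) Take $\chi\in C_c^\infty$ equal to $1$ near $0$, and let
$\phi_t(x)=(\xi\cdot(x-a))^d\,\chi((x-a)/t)$. The functions
$L(\partial)\phi_t$ are uniformly bounded. They converge pointwise to
$d!\,L(\xi)$ as $t\to\infty$, and to $d!\,L(\xi)\one_{\{a\}}$ as $t\to0$.
Hence $\mu(\R^N)$ and $\mu(\{a\})$ belong to every $V_\xi$, and they vanish
by (P3).

(ii) Let $g$ be a polynomial of degree at most two that vanishes on $M$.
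For any $\chi\in C_c^\infty$ we have
$L(\partial)(g^d\chi)=d!\,\chi L(\nabla g)$ on $M$. Thus $L(\nabla g)T=0$
$|\mu|$-a.e. Using a countable dense set of such $g$, we may take the
exceptional set independent of $g$. Every normal vector at $x\in M$ equals
$\nabla g(x)$ for one of these polynomials.
\end{proof}

Our test object is the measure
$\mu_0=\tau\,\mathcal H^m|_{\Sph^m}$, for which $\|\mu_0\|_1=\omega_m$.

\begin{lemma}\label{lem:model}
The measure $\mu_0$ is admissible, and
\begin{equation}\label{eq:gamma}
 \|\mu_0\|_\Hm^2=\gamma\,\omega_m^2,\qquad\text{where }\
 \gamma=\kappa_N\,\frac{(m-1)!\,(k-1)!}{(m+k-1)!}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case (A).} For $u$ as in Theorem~\ref{th:main} we have
$\widehat{Eu}=i\,\xi\odot\hat u$ and $\xi\cdot\hat u=0$. So $Eu$ is
admissible, and
\begin{equation}\label{eq:normA}
 \|Eu\|_{\dot H^{-1}}^2=\tfrac12\|u\|_2^2 .
\end{equation}
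The field $u_0=x^\perp\one_{B_1}$ is divergence-free, with
$Eu_0=-\mu_0/\sqrt2$ and $\|u_0\|_2^2=\pi/2$. Hence
$\|\mu_0\|_{\dot H^{-1}}^2=\pi/2$. This is \eqref{eq:gamma}, since here
$\gamma=1/(8\pi)$.

\emph{Cases (B) and (C).} For $\psi$ as in Theorem~\ref{th:higher}, the
Fourier transform of $\nabla_0^k\psi$ is
$i^k\Pi(\xi^{\otimes k})\hat\psi$. So this measure is admissible, and
\begin{equation}\label{eq:normB}
 \|\nabla_0^k\psi\|_\Hm^2=p_{N,k}\|\psi\|_{\dot H^{k-N/2}}^2 .
\end{equation}
The projection $\Pi$ annihilates every term that contains a Kronecker
symbol. Hence
$\nabla_0^k\big(g(|x|^2)\big)=2^kg^{(k)}(|x|^2)\,\Pi(x^{\otimes k})$ for
smooth $g$. By approximation, $\psi_0=(1-|x|^2)^{k-1}\one_{B_1}$ satisfies
\[
 \nabla_0^k\psi_0=(-1)^k2^{k-1}(k-1)!\,p_{N,k}^{1/2}\,\mu_0 .
\]
In case (C), $\mu_0$ is the boundary of the unit ball $B$ of $\R^{m+1}$.
Thus $\mu_0$ is admissible and
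$|\hat\mu_0(\xi)|=|\xi'|\,|\widehat{\one_B}(\xi')|$, where $\xi'$ is the
projection of $\xi$ onto $\R^{m+1}$.

The Fourier transform of $(1-|x|^2)^{k-1}\one_B$ in $\R^{m+1}$ is
\[
 (2\pi)^{(m+1)/2}\,2^{k-1}(k-1)!\,|\xi'|^{-\alpha}J_\alpha(|\xi'|),
 \qquad \alpha=k+\tfrac{m-1}2 .
\]
In both cases it follows that
$|\hat\mu_0(\xi)|^2=(2\pi)^{m+1}|\xi'|^{1-m}J_\alpha(|\xi'|)^2$. Polar
coordinates and the Weber--Schafheitlin integral \cite[\S13.41]{wa} give
\begin{align*}
 \|\mu_0\|_\Hm^2
 &=(2\pi)^{m+1-N}\omega_{N-1}\int_0^\infty\rho^{-m}J_\alpha(\rho)^2\,d\rho\\
 &=(2\pi)^{m+1-N}\omega_{N-1}\,
 \frac{\Gamma(m)\Gamma(k)}{2^m\,\Gamma(\frac{m+1}2)^2\,\Gamma(m+k)} .
\end{align*}
Since $\omega_m=2\pi^{(m+1)/2}/\Gamma(\frac{m+1}2)$, this is
\eqref{eq:gamma}.
\end{proof}

\begin{remark}\label{rem:p}
The polynomial $\Pi(e_1^{\otimes k})\cdot x^{\otimes k}$ is harmonic and
zonal, and it differs from $x_1^k$ by a multiple of $|x|^2$. On the unit
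sphere it is therefore the monic Gegenbauer polynomial in $x_1$ of degree
$k$ and index $(N-2)/2$ (the monic Chebyshev polynomial if $N=2$).
Evaluating at $x=e_1$ gives
\[
 p_{N,k}=\prod_{j=1}^{k-1}\frac{N-2+j}{N-2+2j}.
\]
\end{remark}

\section{Proof of Theorems~\ref{th:main}--\ref{th:cycles}}

We first establish the inequalities with their sharp constants, and then
determine the cases of equality.

\subsection{The values of the constants}

For an admissible measure $\mu=T|\mu|$ put
\[
 Q(\mu)=\iint R(x-y)[T(x)]\cdot T(y)\,d|\mu|(x)\,d|\mu|(y).
\]
The diagonal is a null set, by Lemma~\ref{lem:adm}(i). Everything follows
from the next identity, which in case (A) is \eqref{eq:key}.

\begin{proposition}\label{prop:id}
Every admissible measure $\mu$ satisfies
\begin{equation}\label{eq:id}
 \|\mu\|_\Hm^2=\eps\gamma\,Q(\mu).
\end{equation}
\end{proposition}

\begin{proof}
Let $F(x)$ be the endomorphism $T\mapsto R(x)[T]$ of $V$. It is an
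orthogonal involution, and hence symmetric. As a function of $x$ it is
even, smooth away from $0$ and homogeneous of degree zero. Consequently
$\hat F$ coincides on $\R^N\setminus\{0\}$ with a smooth function,
homogeneous of degree $-N$ \cite[Theorems 7.1.16 and 7.1.18]{ho}, whose
values are real and symmetric.

From $R(Ax)=AR(x)A^{-1}$ we obtain
\[
 \hat F(A\xi)A[T]\cdot A[T]=\hat F(\xi)T\cdot T,\qquad A\in O(N),\ T\in V.
\]
By (P2), the form $\hat F(\xi)T\cdot T$ is a multiple of $|T|^2$ on
$V_\xi$. By (P1), the multiple depends only on $|\xi|$. So there is a
constant $c\in\R$ such that
\begin{equation}\label{eq:symbol}
 \hat F(\xi)T\cdot T=c\,|\xi|^{-N}|T|^2,\qquad \xi\ne0,\ T\in V_\xi .
\end{equation}

Next we show that the singularity of $\hat F$ at the origin does not
contribute to $Q(\mu)$. Choose a Schwartz function $\varphi$ such that
$\hat\varphi$ is radial, nonincreasing, compactly supported and equal to
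$1$ near $0$. Let $G=F*\varphi$, and for $0<\delta<1$ set
\[
 F_\delta(x)=G(x/\delta)-G(\delta x),\qquad
 \eta_\delta(\xi)=\hat\varphi(\delta\xi)-\hat\varphi(\xi/\delta).
\]
By the homogeneity of $F$ we have
$\hat F_\delta=\eta_\delta\hat F\in C_c^\infty(\R^N\setminus\{0\})$. We use
Fourier inversion, and apply \eqref{eq:symbol} to the real and imaginary
parts of $\hat\mu$. This gives
\begin{equation}\label{eq:parseval}
 \iint F_\delta(x-y)T(x)\cdot T(y)\,d|\mu|(x)\,d|\mu|(y)
 =\frac{c}{(2\pi)^N}\int\eta_\delta\,\frac{|\hat\mu|^2}{|\xi|^N}\,d\xi .
\end{equation}
The functions $F_\delta$ are uniformly bounded, and
$F_\delta(x)\to F(x)-G(0)$ for $x\ne0$ as $\delta\to0$. Since $\mu$ has no
atoms and $\mu(\R^N)=0$, the left side of \eqref{eq:parseval} tends to
$Q(\mu)$. On the right side, $\eta_\delta$ is nonnegative and increases to
$1$ on $\R^N\setminus\{0\}$.

It remains to find $c$, and for this we take $\mu=\mu_0$. By
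\eqref{eq:tau}, $Q(\mu_0)=\eps\omega_m^2$. Comparison with
\eqref{eq:gamma} gives $c=\eps/\gamma$. In particular $c\neq0$, and
\eqref{eq:id} follows from \eqref{eq:parseval} by monotone convergence.
\end{proof}

\begin{proof}[Proof of the inequalities and of their optimality]
Since $R(x-y)$ acts isometrically on $V$, we may rewrite \eqref{eq:id} as
\begin{equation}\label{eq:deficit}
 \|\mu\|_1^2-\frac1\gamma\|\mu\|_\Hm^2
 =\frac12\iint\big|R(x-y)[T(x)]-\eps T(y)\big|^2\,d|\mu|(x)\,d|\mu|(y).
\end{equation}
Hence every admissible $\mu$ satisfies
\begin{equation}\label{eq:general}
 \|\mu\|_\Hm^2\le\gamma\|\mu\|_1^2,
\end{equation}
and $\mu_0$ gives equality.

In case (A) we have $\gamma=1/(8\pi)$, and \eqref{eq:normA} turns
\eqref{eq:general} into \eqref{eq:main}. In case (B), \eqref{eq:normB} and
Remark~\ref{rem:p} give the inequality of Theorem~\ref{th:higher}. In case
(C) the admissible measures are exactly those without boundary, and
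$\gamma=\kappa_N/m$.

Finally, the mollifications of $u_0$ are smooth, compactly supported and
divergence-free. They converge to $u_0$ in $L^2$, and the $L^1$ norms of
their symmetric gradients do not exceed $\|Eu_0\|_1$. This proves that
$K=1/(2\sqrt\pi)$.
\end{proof}

\subsection{The optimizers}

\begin{proof}[Proof of the statements on equality]
Admissibility and equality in \eqref{eq:general} are preserved by scalar
multiplication, by translations and dilations, and by the simultaneous
action of $O(N)$ on $\R^N$ and $V$. The images of $\mu_0$ under these
operations correspond to the objects listed in the three theorems. By
\eqref{eq:normA} and \eqref{eq:normB}, the measure determines $u$,
respectively $\psi$. So it suffices to show that an admissible $\mu\ne0$
with equality in \eqref{eq:general} is such an image.

By \eqref{eq:deficit},
\begin{equation}\label{eq:eq}
 R(x-y)[T(x)]=\eps T(y)\qquad\text{for $|\mu|\times|\mu|$-a.e.\ }(x,y).
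\end{equation}
By Fubini's theorem there is a point $x$ for which this holds for a.e.\
$y$. We move that point to the origin. Then, for some unit vector
$T_*\in V$,
\[
 T(y)=\eps R(y)[T_*]\qquad\text{for $|\mu|$-a.e.\ }y.
\]
Inserting this in \eqref{eq:eq} and using Lemma~\ref{lem:R}(ii), we find
that $R(x^*-y^*)[T_*]=\eps T_*$ for a.e.\ $(x,y)$. Let
$S=\{x^*:x\in\supp\mu,\ x\ne0\}$. By continuity,
\begin{equation}\label{eq:S}
 R(p-q)[T_*]=\eps T_*\qquad\text{for all distinct }p,q\in S.
\end{equation}
The set $S$ is nonempty and has no isolated points, because $\mu$ has no
atoms. Let $W$ be the linear span of the differences of points of $S$. We
claim that
\begin{equation}\label{eq:dim}
 \dim W\le m .
\end{equation}

In case (C), the relation $R(v)[T_*]=-T_*$ means that $v\wedge T_*=0$. For
a nonzero $m$-vector $T_*$, the solutions $v$ form a subspace of dimension
at most $m$. This gives \eqref{eq:dim}.

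In cases (A) and (B) we have to exclude $W=\R^N$. Consider the closed group
\[
 \mathcal G=\{A\in SO(N):A[T_*]=T_*\}.
\]
Fix $p\in S$, and choose $p_j\in S\setminus\{p\}$ such that $p_j\to p$ and
$(p_j-p)/|p_j-p|$ converges to a unit vector $w$. Let $q\in S$ with
$q-p\notin\R w$. For large $j$, \eqref{eq:S} shows that
\[
 A_j=R(q-p_j)R(q-p)\in\mathcal G .
\]
The map $A_j$ is a rotation in the plane spanned by $q-p$ and $p_j-p$,
through a nonzero angle that tends to $0$. These planes converge to the
plane spanned by $q-p$ and $w$. Every rotation in the limit plane is
therefore a limit of powers of the $A_j$, and so belongs to $\mathcal G$.

It follows that the Lie algebra of $\mathcal G$ contains
$w\otimes v-v\otimes w$ for every $v\in W$. If $W=\R^N$, these matrices and
their commutators span $\mathfrak{so}(N)$, so that $\mathcal G=SO(N)$. The
harmonic polynomial $T_*\cdot x^{\otimes k}$ is then radial. As it vanishes
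at $0$, it is identically zero. This contradicts $|T_*|=1$ and proves
\eqref{eq:dim}.

By \eqref{eq:dim}, $S$ lies in an affine subspace of dimension $m$.
Inverting back, we see that $\supp\mu\subset M$, where $M$ is an $m$-plane
or a round $m$-sphere through the origin.

Suppose that $M$ is a plane. By Lemma~\ref{lem:adm}(ii) and (P4),
$\mu=T_1f$ for a fixed $T_1\in V\setminus\{0\}$ and a finite real measure
$f$. Admissibility gives $\hat f(\xi)L(\xi)T_1=0$. By (P3) the polynomial
$L(\xi)T_1$ is not identically zero. Hence the continuous function $\hat f$
vanishes on a dense set, and $\mu=0$, contrary to our assumption.

So $M$ is a sphere, and after a similarity we may assume that $M=\Sph^m$.
By Lemma~\ref{lem:adm}(ii) and (P4), $\mu$ is the product of $\tau$ and a
real measure on $\Sph^m$. Choose $\lambda\in\R$ so that
$\mu-\lambda\mu_0=\tau f$ with $f(\Sph^m)=0$. This difference is
admissible. Proposition~\ref{prop:id} and \eqref{eq:tau} now give
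\[
 \|\mu-\lambda\mu_0\|_\Hm^2=\eps\gamma\,Q(\tau f)
 =\gamma\,f(\Sph^m)^2=0 .
\]
Thus $\mu=\lambda\mu_0$.
\end{proof}

\begin{remark}
The constant $1/(2\sqrt\pi)$ remains valid for compressible fields if the
divergence is given enough weight. Let $u=u_1+iu_2\in C_c^\infty$ be
arbitrary, and let $E^Du$ be the trace-free part of $Eu$. Then
$|E^Du|=\sqrt2\,|\bar\partial u|$ and
$\Div u=\partial u+\bar\partial\bar u$. The function $h=\bar z/z$ satisfies
$\bar\partial(h^2)=-2\partial h$ and $\bar\partial^2h=\pi\delta_0$. The
second relation is the identity of \cite{sh} for $N=2$, in complex form.
Therefore
\[
 \sigma:=h^2*\bar\partial u+2h*\Div u=2h*\bar\partial\bar u
 \qquad\text{satisfies}\qquad\bar\partial\sigma=2\pi\bar u .
\]
Hence $2\pi\|u\|_2^2=-\int\sigma\,\bar\partial u
\le\|\bar\partial u\|_1\big(\|\bar\partial u\|_1+2\|\Div u\|_1\big)$, and
consequently
\[
 \|u\|_2\le\frac1{2\sqrt\pi}\int_{\R^2}
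 \big(|E^Du|+\sqrt2\,|\Div u|\big)\,dx .
\]
By Theorem~\ref{th:main} the factor in front of the integral is optimal.

For the Euclidean norm of $Eu$, on the other hand, the constraint cannot be
dropped. The field $u=e_1\one_{\{x_1^2+2x_2^2<1\}}$ has
$\|u\|_2/\|Eu\|_1=2^{-3/4}/\sqrt\pi>K$. We have not determined the best
constant in \eqref{eq:strauss} without the constraint, nor its analogue for
$L^{N/(N-1)}(\R^N)$ when $N\ge3$.
\end{remark}

\end{document}
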